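# Sharp local $L^\infty$ estimates for $h$-monotone maps, and the convex costs for which they hold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gutiérrez and Montanari bounded the displacement of an $h$-monotone map on a ball $B_{\beta R}$ by its $L^p$ energy on $B_R$, for $C^2$ convex costs homogeneous of degree $p\ge2$. We find the optimal form of this estimate, up to a constant, simultaneously in the energy, in $R$ and in $\beta$. The bound improves the known ones even for the quadratic cost. Its form changes at $p=2+1/n$, and at that single value we lose an arbitrarily small power. We also characterize the convex costs for which a scale-invariant interior estimate holds, and those for which it holds uniformly around all translations.

## 1. Introduction

Let $n\ge2$, let $h:\mathbb R^n\to\mathbb R$ be convex, and consider the cost $h(y-x)$. For the convention $h(x-y)$, replace $h$ by $h(-\,\cdot)$.

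Let $T$ be a measurable map defined on a subset of full measure of a ball, and put $u(x)=Tx-x$. The map $T$ is *$h$-monotone* if
$$h(Tx-x)+h(Tx'-x')\le h(Tx-x')+h(Tx'-x)$$
for all $x,x'$ in its domain. With $v=u(x)$, $w=u(x')$ and $z=x'-x$, this reads
$$h(v)+h(w)\le h(v-z)+h(w+z).\tag{1}$$
If the inequality is assumed only for almost every pair, then by continuity it holds on the support of $(\mathrm{id},T)_\#dx$. So it holds for all pairs after discarding a null set.

The map $T$ is *cyclically monotone* if the analogous inequality holds for every permutation of finitely many points. Bounded cyclically monotone maps are optimal transport maps from Lebesgue measure on the ball to its image [V, Theorem 5.10].

Throughout, $B_R$ is centred at the origin, $0<\beta<1$, and
$$d=(1-\beta)R,\qquad E_q=\int_{B_R}|u|^q\,dx .$$

### Previous results

Bouchitté, Jimenez and Rajesh [BJR] proved global $L^\infty$ bounds for power costs. Jylhä and Rajala [JR] characterized the source measures that admit global bounds, for costs depending on the distance. Goldman and Otto [GO] proved a local bound for the quadratic cost.

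Gutiérrez and Montanari [GM1, Theorem 2.1 of the 2021 preprint] considered even costs satisfying

**(H)** $h\in C^2(\mathbb R^n)$ is convex, positively homogeneous of degree $p\ge2$, and positive away from $0$.

With $s=E_p^{1/(n+p)}$, and with the dependence on $\beta$ given by their proof, their theorem states
$$\|u\|_{L^\infty(B_{\beta R})}\le C\Big[s+s\,(s/d)^{\frac{n+1}{p-1}}\Big].\tag{2}$$
The published version allows homogeneous $h\in C^1(\mathbb R^n)\cap C^2(\mathbb R^n\setminus\{0\})$ of degree $p>1$. Small-energy versions for rough marginals appear in [K] and [GKT].

The strongest estimate I know of is due to Goldman and Koch [GK, Theorem 2]; see also [GM2] for $p\ge2$ and $q=p-1$. They assume $p>1$ and two-sided ellipticity, $D^2h(x)\simeq|x|^{p-2}\mathrm{Id}$. After rescaling, their result is that for every $q>0$,
$$\|u\|_{L^\infty(B_{\beta R})}\le C\max\Big\{E_q^{\frac1{n+q}},\ (E_q/d^n)^{\frac1q}\Big\}.\tag{3}$$
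They prove the same bound for $u(x)-Ax-b$, with $C$ depending on $|A|$ but not on $b$. For $q=p$, the right side of (3) is comparable to $s+s(s/d)^{n/p}$.

### New results

Put
$$\kappa_1=\frac{n}{n(p-1)+1},\qquad \kappa_2=\frac{n+1}{2p+n-1},\qquad \kappa_*=\max\{\kappa_1,\kappa_2\}.$$
Then $\kappa_*=\kappa_1$ for $p\le2+\frac1n$, and $\kappa_*=\kappa_2$ for $p\ge2+\frac1n$. For all $p\ge 2$ we have $\kappa_*<\min\{1,\frac{n+1}{2p}\}$.

**Theorem 1 (the sharp estimate).** Let $h$ satisfy (H). Let $E,R>0$, $0<\beta<1$ and $s=E^{1/(n+p)}$.

**(a)** If $p\neq2+\frac1n$, every $h$-monotone map on $B_R$ with $E_p\le E$ satisfies
$$\|u\|_{L^\infty(B_{\beta R})}\le C\Big[s+s\Big(\frac sd\Big)^{\kappa_*}+(1-\beta)^{-\frac{n+1}{2p}}\Big(\frac{E}{R^n}\Big)^{\frac1p}\Big],\tag{4}$$
with $C=C(n,h)$. If $p=2+\frac1n$, the same holds with any $\kappa>\kappa_*$ in place of $\kappa_*$, and $C=C(n,h,\kappa)$.

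**(b)** For every $p\ge2$ and all $E,R,\beta$, there is a bounded cyclically monotone map with $E_p\le E$ that satisfies the reverse of (4), with a constant $c(n,h)>0$.

So for fixed $E$ and $R$, the true blow-up exponent as $\beta\to1$ is $\frac{n+1}{2p}$. Estimate (2) gives $\frac{n+1}{p-1}$, and (3) gives $\frac np$.

For fixed $E$ and $d$, the last term of (4) vanishes as $R\to\infty$. The exponent of $s/d$ is then $\kappa_*$, which is less than $1$ in every dimension. For the quadratic cost it is $\frac n{n+1}$, compared with $n+1$ in (2) and $\frac n2$ in (3).

By part (b), for fixed $\beta$ the case $q=p$ of (3) cannot be improved. Its hypotheses can, and the next theorem finds the optimal ones.

**Theorem 2 (the admissible costs).** For a convex $h:\mathbb R^n\to\mathbb R$, the following are equivalent.

1. There are $\xi_0\in\partial h(0)$ and $K>1$ such that $H(x)=h(x)-h(0)-\xi_0\cdot x$ is positive for $x\ne0$ and
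$$2K\,H(x)\le H(x')\qquad\text{whenever }|x'|\ge K|x|.\tag{E}$$
2. For every $q>0$ there is $C$ such that (3) holds for all $R$, all $\beta$ and all $h$-monotone maps.
3. There are $q,\alpha>0$ and $\Lambda\ge1$ such that, for all $R$ and all cyclically monotone maps on $B_R$,
$$E_q\le\alpha R^{n+q}\quad\Longrightarrow\quad\|u\|_{L^\infty(B_{R/2})}\le\Lambda R .$$
4. There is $\theta>0$ such that $h(\frac v2+\zeta)+h(\frac v2-\zeta)<h(0)+h(v)$ whenever $v\ne0$ and $|\zeta|\le\theta|v|$.

The constants in each statement depend only on $n$, $q$ and the constants in any other.

Condition (E) is a form of the $\nabla_2$ condition from Orlicz space theory. It requires no homogeneity, evenness, strict convexity, or smoothness away from $0$.

- It holds for every convex $h$ with $m|x|^p\le h\le M|x|^p$, where $m>0$ and $p>1$. Examples are $\|x\|_1^p$ and $\|x\|_\infty^p$.
- It holds for $|x|^2+|x|^4$ and for $e^{|x|^2}-1$.
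- It fails for the strictly convex costs $|x|+|x|^2$, $\sqrt{1+|x|^2}$, $|x|\log(1+|x|)$ and, in the plane, $x_1^2+x_2^4$.

Finally, we determine when the estimate is uniform in $b$, as in [GK]. For differentiable $h$, put
$$H_b(z)=h(b+z)-h(b)-\nabla h(b)\cdot z.$$

**Theorem 3 (comparison with Lipschitz maps).** For a convex $h:\mathbb R^n\to\mathbb R$, the following are equivalent.

**(a)** $h$ is differentiable and not affine, and there is $Q\ge1$ such that $H_b(z)\le QH_b(z')$ for all $b$ and all $|z|=|z'|$.

**(b)** For every $q>0$ there is $C$ such that, for all $R$, $\beta$ and $\ell\ge0$, all $h$-monotone $T$ and all $\ell$-Lipschitz $S:B_R\to\mathbb R^n$,
$$\|T-S\|_{L^\infty(B_{\beta R})}\le C\max\Big\{(\ell^n\mathcal E)^{\frac1{n+q}},(\mathcal E/d^n)^{\frac1q}\Big\},\qquad \mathcal E=\int_{B_R}|T-S|^q .$$

**(c)** Statement 3 of Theorem 2 holds with $u-b$ in place of $u$, with constants independent of $b\in\mathbb R^n$.

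Condition (a) is one of Kovalev and Maldonado's characterizations of convex functions with quasiconformal gradient [KM]; we do not use this fact. The costs of [GK] satisfy (a), because for them $H_b(z)\simeq(|b|+|z|)^{p-2}|z|^2$. Sums of such costs with different exponents also satisfy (a).

The idea of testing (1) at points near a transport ray goes back to [BJR] and is used in [GO, GM1, GK]. Theorem 1 needs an additional ingredient. Near $\partial B_R$, the tangential part of $\nabla h(u)$ obeys a better bound than the normal part. A large displacement at distance $d$ from the boundary must therefore persist on a set much wider than $d$.

## 2. Two lemmas

Adding an affine function to $h$ changes neither monotonicity nor cyclical monotonicity. We write $\hat x=x/|x|$ and $\omega_n=|B_1|$.

**Lemma 4.** Assume statement 1 of Theorem 2, and let $\varepsilon=1/(8K^5)$. Let $T$ be $h$-monotone on $B_\delta(x)$ and defined at $x$. Then for every $q>0$,
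$$\omega_n\varepsilon^{n+q}\,|u(x)|^q\min\{|u(x)|,\delta\}^n\le\int_{B_\delta(x)}|u|^q.\tag{5}$$

*Proof.* Let $v=u(x)\neq0$, $L=|v|$ and $a=H(v)>0$. Put $r=\min\{L,\delta\}$ and $\rho=LK^{-4}$.

By (E), $H\le a/2$ on $B_{L/K}$, and $0\le H\le a(2K)^{-4}$ on $B_\rho$. By convexity, $H$ is therefore $a/(8L)$-Lipschitz on $B_{\rho/2}$.

Put $\lambda=r/(8K^4L)$ and consider the points $z=\lambda(v-\zeta)$ with $|\zeta|<L/K$. They fill a ball of radius $\varepsilon r$, and they satisfy $|z|<2\lambda L\le\min\{r,\rho/4\}$. By convexity,
$$H(v-z)\le(1-\lambda)a+\lambda H(\zeta)\le H(v)-\lambda a/2 .$$
If $|w|\le\varepsilon L$, then $w$ and $w+z$ lie in $B_{\rho/2}$, so $H(w+z)\le H(w)+\lambda a/4$. These two inequalities contradict (1).

Hence $|u(x+z)|>\varepsilon L$ for almost every such $z$. Integrating gives (5). ∎

**Lemma 5.** Let $f$ differ from $h$ by an affine function.

**(a)** Let $Y\subset\mathbb R^n$ and $\psi:Y\to\mathbb R$. If, for every $x$, the point $Tx$ maximizes $\psi(y)-f(y-x)$ over $y\in Y$, then $T$ is cyclically monotone.

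**(b)** Suppose $f$ attains its minimum at $b$. Let $a\ge f(b)$ and $y_0\in\mathbb R^n$. Define $Tx=y_0$ if $f(y_0-x)<a$, and $Tx=x+b$ otherwise. Then $T$ is cyclically monotone.

*Proof.* For (a), let $\pi$ be a permutation and sum the inequalities
$$\psi(Tx_i)-f(Tx_i-x_i)\ge\psi(Tx_{\pi(i)})-f(Tx_{\pi(i)}-x_i).$$
For (b), apply (a) with $Y=\mathbb R^n$, $\psi(y_0)=a-f(b)$, and $\psi=0$ elsewhere. ∎

## 3. Proof of Theorem 1(a)

Write $P=p-1\ge1$. If $p\ne2+\frac1n$, let $\kappa=\kappa_*$. If $p=2+\frac1n$, it suffices to treat $\kappa_*<\kappa\le\frac{n+1}{2p}$.

For $i=1,2$, the equality $\kappa_i(2P-1)=1$ holds exactly when $p=2+\frac1n$. So in all cases
$$\kappa_*\le\kappa\le\tfrac{n+1}{2p}\le\tfrac np,\qquad \kappa(2P-1)\ne1.\tag{6}$$
Constants $c,C$ depend only on $n,h,\kappa$.

**Reductions.** A cost satisfying (H) satisfies (E), so $u$ is locally bounded by Lemma 4. At each point where $T$ is undefined, define it as a limit of its values along some sequence converging to that point. Inequality (1) persists.

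Replacing $R$ by $R'<R$ and letting $R'\uparrow R$ at the end, we may assume that $u$ is bounded. By homogeneity we may take $R=1$.

Put $\xi(x)=\nabla h(u(x))$. Homogeneity and positivity of $h$ give
$$c|u|^P\le|\xi|\le C|u|^P.$$
Since $|D^2h(x)|\le C|x|^{p-2}$, Taylor's formula in (1) gives
$$\xi(x)\cdot z\le\xi(x+z)\cdot z+C\big(|u(x)|+|u(x+z)|+|z|\big)^{P-1}|z|^2.\tag{7}$$

**The barrier.** For $0<\delta\le1$ define
$$F_1(\delta)=s(s/\delta)^\kappa,\qquad F_2(\delta)=E^{1/p}\delta^{-\frac{n+1}{2p}},\qquad F=\max\{s,F_1,F_2\},$$
and let
$$A=\sup_{x\in B_1}\frac{|u(x)|}{F(1-|x|)}<\infty .$$
Since $F$ is nonincreasing, it suffices to prove $A\le C$. We may assume $A\ge2$.

Put $\delta_0=\frac14\min\{s,1\}$ and $\sigma=\max\{s,E^{1/p}\}$. Thus $\sigma=s$ if $E\le1$, and $\sigma=E^{1/p}$ if $E\ge1$. Checking these two cases and using $\kappa\le n/p$, we get
$$F\ge\sigma\ \text{ on }(0,1],\qquad F(\delta_0)\le C\sigma .$$
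For $0<\delta\le2\delta_0$ define
$$t(\delta)=\sqrt{\delta\min\{F(\delta),1\}},\qquad g(\delta)=\frac{F(\delta)^P\delta}{t(\delta)},\qquad G(\delta)=\sigma^P+g(\delta).$$
In this range $F=\max\{F_1,F_2\}$, and
$$\delta\le t\le\min\{F,1\},\qquad t^2\le\delta,\qquad t^2\le\delta F,\qquad g\le F^P.\tag{8}$$
Since $\kappa\ge\kappa_2$ and $\delta\le s$, we also have
$$F_1^{\,p+\frac{n-1}2}\ge E\delta^{-\frac{n+1}2}=F_2^{\,p}.\tag{9}$$

### Step 1. The tangential bound

Let $\xi^\top(x)$ be the component of $\xi(x)$ orthogonal to $x$, and put
$$\tau(\delta)=\frac1{1-\delta}\sup_{|x|=1-\delta}|\xi^\top(x)| .$$
We claim that
$$\tau(\delta)\le CA^PG(\delta)\qquad\text{for }0<\delta\le2\delta_0.\tag{10}$$
For $\delta_0<\delta\le2\delta_0$ this follows from $\tau(\delta)\le C(AF(\delta_0))^P\le CA^P\sigma^P$.

Now let $\delta\le\delta_0$ and $x=(1-\delta)e$ with $|e|=1$. Choose a unit vector $e'\perp e$ with $\xi(x)\cdot e'=|\xi^\top(x)|$. With $t=t(\delta)$, set
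$$x'=(1-2\delta)(e\cos t+e'\sin t),\qquad z=x'-x .$$
The vector $z$ has the following properties.

- Its component orthogonal to $x$ is $(1-2\delta)(\sin t)\,e'$.
- Its component orthogonal to $x'$ has length $(1-\delta)\sin t$.
- Its components along $x$ and along $x'$ have length at most $\delta+t^2\le2\delta$.
- Its length is at most $\delta+t\le 2t$.

Both $|u(x)|$ and $|u(x')|$ are at most $AF(\delta)$. So (7) and (8) give
$$(1-2\delta)\sin t\,|\xi^\top(x)|\le(1-\delta)\sin t\,|\xi^\top(x')|+CA^PF(\delta)^P\delta .$$
Dividing by $(1-\delta)(1-2\delta)\sin t\ge ct$, we obtain
$$\tau(\delta)\le\tau(2\delta)+CA^Pg(\delta).\tag{11}$$
The coefficient of $\tau(2\delta)$ is exactly $1$, so (11) can be iterated without loss.

If $F\le1$, then $F=F_1$ by (9). Therefore
$$g=\delta^{1/2}\max\big\{F_1^{P-1/2},\,F_1^P,\,F_2^P\big\}.$$
This is the maximum of three power functions of $\delta$, with exponents
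$$\tfrac12-\kappa\big(P-\tfrac12\big),\qquad \tfrac12-\kappa P,\qquad \tfrac12-\tfrac{(n+1)P}{2p}.$$
The first is nonzero by (6). The other two are negative, because $\frac{n+1}{2p}P\ge\kappa P\ge\frac{nP}{nP+1}\ge\frac23$.

A geometric sum with a fixed ratio different from $1$ is bounded by a constant times the sum of its first and last terms. Hence
$$\sum_{j\ge0:\ 2^j\delta\le\delta_0}g(2^j\delta)\le C\big(g(\delta)+g(\delta_0)\big)\le CG(\delta).$$
Iterating (11) until the argument lies in $(\delta_0,2\delta_0]$ proves (10).

### Step 2. A large displacement persists on a wide cylinder

Choose $x\in B_1$ such that, with $\delta=1-|x|$,
$$L:=|u(x)|\ge\tfrac12AF(\delta).$$
If $\delta>\delta_0$, Lemma 4 gives
$$L\le C\max\{s,(E/\delta_0^n)^{1/p}\}\le C\sigma\le CF(\delta),$$
so $A\le C$ and we are done.

Assume $\delta\le\delta_0$. From now on $F,G,t$ are evaluated at $\delta$. Note that $L\ge F\ge t\ge\delta$. Put
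$$\rho=F^P\delta/G\le t .$$
We claim that
$$L^p\,\delta\,\rho^{n-1}\le CE.\tag{12}$$

Let $\gamma\in(0,\frac12)$ be a small constant, fixed below. If $G\ge\gamma F^P$, then $\rho\le\delta/\gamma$, and (12) follows from Lemma 4.

Suppose instead that $G<\gamma F^P$, that is, $\delta<\gamma\rho$. Until $\gamma$ is fixed, constants do not depend on it. By (10), $|\xi^\top(x)|\le C\gamma L^P$. So for small $\gamma$, one of the two vectors $e=\pm\hat x$ satisfies $\xi(x)\cdot e\ge cL^P$. Consider the cylinder
$$Z=\{ae+z_\perp:\ \delta/8<a<\delta/4,\ \ z_\perp\perp e,\ \ |z_\perp|<\gamma\rho\}.$$

Let $z\in Z$ and $x'=x+z$. Then $|z|\le2\gamma\rho\le t$ and $|z_\perp|^2\le\delta/4$. Since
$$|x+ae|\le|x'|\le|x+ae|+|z_\perp|^2,$$
we have $\delta/2\le1-|x'|\le2\delta$. From $z\cdot x'=z\cdot x+|z|^2$ we get $|z\cdot\widehat{x'}|\le3\delta$.

The function $G$ changes by a bounded factor on $[\delta/2,2\delta]$. So (10) gives
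$$\big(|\xi^\top(x)|+|\xi^\top(x')|\big)|z|\le CA^PG\gamma\rho=C\gamma A^PF^P\delta\le C\gamma L^P\delta .$$

Suppose that $|u(x')|\le\gamma L$. Then the normal part of $\xi(x')$ contributes at most $C\gamma L^P\delta$ to $\xi(x')\cdot z$. By (8), the last term of (7) is at most
$$CL^{P-1}\gamma^2t^2\le C\gamma L^P\delta.$$
On the other hand, the normal part of $\xi(x)$ contributes at least $cL^P\delta$ to $\xi(x)\cdot z$. Thus (7) yields $cL^P\delta\le C\gamma L^P\delta$. We fix $\gamma$ so small that this is impossible.

Hence $|u|>\gamma L$ on $x+Z\subset B_1$. This set has measure at least $c\delta\rho^{n-1}$, which proves (12).

### Step 3. Conclusion

We show that
$$F^p\delta\rho^{n-1}\ge cE.\tag{13}$$
Since $\rho\ge\frac12\min\{t,\,F^P\delta/\sigma^P\}$, there are two quantities to bound from below.

First, by (9),
$$F^p\delta\,t^{n-1}=\delta^{\frac{n+1}2}\min\big\{F^{p+\frac{n-1}2},F^p\big\}\ge E .$$
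Second, since $p+P(n-1)=nP+1=n/\kappa_1$,
$$F^p\delta\,(F^P\delta/\sigma^P)^{n-1}=\sigma^p\delta^n(F/\sigma)^{n/\kappa_1}.$$
If $E\le1$, then $\sigma=s$ and $F/\sigma\ge(s/\delta)^{\kappa_1}$, so this is at least $s^{n+p}=E$. If $E\ge1$, then $F/\sigma\ge\delta^{-(n+1)/(2p)}\ge\delta^{-\kappa_1}$, so it is at least $\sigma^p=E$. This proves (13).

Dividing (12) by (13) gives $(A/2)^p\le(L/F)^p\le C$. ∎

## 4. Proof of Theorem 1(b)

Each term of (4) is a power of $E$ times a factor independent of $E$. So it suffices to attain each term, up to a constant, by a map with $E_p\le CE$. We keep the notation $P=p-1$.

Let $e$ be a unit vector at which $h$ attains its minimum $m>0$ on the unit sphere. Then $\nabla h(e)=pm\,e$, and for $L>0$,
$$h(y)<h(Le)\ \Longrightarrow\ |y|<L.\tag{14}$$
Fix $x_0=ae\in B_{\beta R}$ with $a\ge0$ and $R-a\le2d$. Write $x=x_0+z$. Then $z\cdot e<2d$ for all $x\in B_R$.

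**Caps.** Let $Tx=x_0+Le$ on the open set $U=\{x:h(Le-z)<h(Le)\}$, and $Tx=x$ elsewhere. This map is cyclically monotone by Lemma 5(b).

By (14), $|u|=|Le-z|<L$ on $U$. Since $x_0\in\overline U$, we get $\|u\|_{L^\infty(B_{\beta R})}=L$. On $U\cap B_R$ we have
$$0<z\cdot e<2d,\qquad |z|^2<2L\,z\cdot e<4Ld,\qquad |z|^2<R^2-a^2\le4Rd .$$
Therefore
$$E_p\le CL^p\min\Big\{L^n,\ d\,(Ld)^{\frac{n-1}2},\ d\,(Rd)^{\frac{n-1}2}\Big\}.$$
This is at most $CE$ for each of the three choices
$$L=s,\qquad L=s(s/d)^{\kappa_2},\qquad L=(1-\beta)^{-\frac{n+1}{2p}}(E/R^n)^{1/p}.$$

**Cones.** It remains to attain $L=s(s/d)^{\kappa_1}$. We may assume that $s/d$ exceeds a large constant, since otherwise $L\le Cs$. As $0<P\kappa_1<1$, we then have
$$m^{1/p}L>s,\qquad 2pmL^Pd\le s^p.\tag{15}$$

Use coordinates centred at $x_0$ in both the source and the target. The function $N=h^{1/p}$ is the gauge of a convex body, so it is subadditive. Let $Y=\{N\ge s\}$, which contains $Le$.

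Let $T_0$ be the identity on $Y$ and the radial projection $T_0z=sz/N(z)$ outside $Y$. Take $T_00$ to be any point of $\partial Y$. By subadditivity, $T_0z$ minimizes $h(y-z)$ over $y\in Y$. Put
$$\varphi_0(z)=s^p-h(T_0z-z)=s^p-(s-N(z))_+^p\ \ge\ s^P\min\{N(z),s\},$$
$$\varphi_1(z)=h(Le)-h(Le-z)\ \le\ pmL^P\,z\cdot e .$$
Define $Tz=Le$ on the open set $U=\{\varphi_1>\varphi_0\}$, and $T=T_0$ elsewhere. This map is cyclically monotone by Lemma 5(a), applied with $\psi(Le)=h(Le)>s^p$ and $\psi=s^p$ on the rest of $Y$.

Both $\varphi_1$ and $\varphi_0$ vanish at $0$. Their one-sided derivatives there in the direction $e$ are $pmL^P$ and $pm^{1/p}s^P$. By (15) the first is larger. So $0\in\overline U$, and hence $\|u\|_{L^\infty(B_{\beta R})}\ge L$.

On $U$ we have $\varphi_1>0$, so $|u|<L$ by (14). If $z\in U$ and $x_0+z\in B_R$, then
$$s^P\min\{N(z),s\}<pmL^Pz\cdot e<2pmL^Pd\le s^p .$$
Thus $0<z\cdot e<2d$ and $|z|\le C(L/s)^Pd$. Outside $U$ we have $|u|\le Cs$, and $u=0$ unless $N(z)<s$. Consequently
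$$E_p\le Cs^{n+p}+CL^pd^n(L/s)^{P(n-1)}=Cs^{n+p}+Cs^pd^n(L/s)^{n/\kappa_1}\le CE.\qquad∎$$

## 5. Proof of Theorem 2

Lemma 4 gives 1 ⇒ 2. The implication 2 ⇒ 3 is immediate.

### 3 ⇒ 4

Fix $v\ne0$, and put $L=|v|$ and $R=L/(2\Lambda)$. Subtract from $h$ a supporting affine function at $v/2$, so that $h\ge0=h(v/2)$. Let $\Delta=h(0)+h(v)$.

Suppose $\Delta=0$. Then every map whose displacement takes values in $\{0,v\}$ is cyclically monotone, by Lemma 5(a) with $\psi=0$. Taking $u=v$ on a very small ball about $0$, and $u=0$ elsewhere, contradicts statement 3. So $\Delta>0$.

Let $0<\lambda<1$ and $\theta=\lambda^2$. Suppose the inequality in statement 4 fails for some $|\zeta|\le\theta L$. We derive a contradiction when $\lambda$ is small in terms of $n,q,\alpha,\Lambda$.

After changing the sign of $\zeta$ if necessary, $h(v/2+\zeta)\ge\Delta/2$. Separate this point from the open convex set $\{h<\Delta/2\}$. This gives a unit vector $\nu$ such that the affine function
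$$\mu(y)=\frac{\nu\cdot(y-v/2)}{\theta L}$$
is less than $1$ on that set. By convexity along rays from $v/2$, we have $h(y)\ge\mu(y)\Delta/2$ whenever $\mu(y)\ge1$.

Put $a=\frac\Delta4(\mu-1)$ and $k=h-a$. Since $h\ge\max\{0,2a\}$, we have
$$k\ge|a|,\qquad k(0)+k(v)=\Delta-2a(v/2)=\tfrac32\Delta .$$

Let $b$ minimize $k(y)+2\Delta|y|/(\lambda L)$. Comparison with $y=0$ gives $|b|\le\lambda L$. The optimality condition gives $\eta\in\partial k(b)$ with $|\eta|\le2\Delta/(\lambda L)$. Thus $f(y)=k(y)-\eta\cdot y$ attains its minimum at $b$. By Lemma 5(b), the map
$$Tx=\begin{cases}v&\text{if }f(v-x)<f(v)+\Delta/2,\\ x+b&\text{otherwise}\end{cases}$$
is cyclically monotone. It equals $v$ near $0$, so $\|u\|_{L^\infty(B_{R/2})}\ge L=2\Lambda R$.

If $x\in B_R$ falls under the first case, then $|u(x)|\le2L$ and
$$|a(v-x)|\le k(v-x)\le k(v)+\Delta/2+|\eta|L\le4\Delta/\lambda .$$
Such points lie in a slab of width $32\theta L/\lambda=32\lambda L$. At all other points $|u|\le\lambda L$. Hence
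$$E_q\le C(n,q,\Lambda)\,(\lambda+\lambda^q)\,R^{n+q}.$$
For small $\lambda$ this contradicts statement 3.

### 4 ⇒ 1

Choose any $\xi_0\in\partial h(0)$, and define $H\ge0$ as in statement 1. Put
$$M(r)=\max_{|x|=r}H(x),\qquad \Delta(v)=h(0)+h(v)-2h(v/2)=H(v)-2H(v/2).$$
Statement 4 with $\zeta=0$ gives $H(v)\ge\Delta(v)>0$ for $v\ne0$.

Let $N=\lceil\pi/(2\theta)\rceil$. We claim that
$$M(2^{-N}|v|)\le2(N+1)\,\Delta(v)\qquad\text{for all }v\neq 0.\tag{16}$$

Let $k$ be $h$ minus a supporting affine function at $v/2$. Then $k\ge0$ and $k(0)+k(v)=\Delta(v)$. Statement 4 also holds for $k$. So whenever $x\ne0$ and $|x'-x/2|\le\theta|x|$,
$$k(x')\le k(x')+k(x-x')\le k(0)+k(x)\le\Delta(v)+k(x).\tag{17}$$

Since $n\ge2$, every unit vector is the endpoint $e_N$ of a chain of unit vectors $e_0=\hat v,e_1,\dots,e_N$ with $|e_{i+1}-e_i|\le2\theta$. Apply (17) successively to the points $2^{-i}|v|e_i$. This gives $k\le(N+1)\Delta(v)$ on the sphere of radius $2^{-N}|v|$. Now (16) follows from
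$$H(x)\le H(x)+H(-x)=k(x)+k(-x)-2k(0).$$

Fix $r>0$ and a unit vector $e$, and let $a_j=H(2^jre)/(2^jr)\ge0$. By convexity, $M(r)/r$ is nondecreasing. So for $j\ge N$, inequality (16) gives
$$a_j-a_{j-1}=\frac{\Delta(2^jre)}{2^jr}\ge\frac{2^{-N}}{2(N+1)}\,\frac{M(r)}r .$$
Summing over $j$, we find $J$, depending only on $N$, with $a_J\ge2M(r)/r$. With $K=2^J$ this says $H(Kre)\ge2KM(r)$. Since $H$ is nondecreasing along rays from $0$, (E) follows. ∎

## 6. Proof of Theorem 3

The implication (b) ⇒ (c) follows by taking $Sx=x+b$.

### (c) ⇒ (a)

A map $T$ is cyclically monotone for $h$ if and only if $T-b$ is cyclically monotone for $h(b+\cdot)$. By Theorem 2, every translate $h(b+\cdot)$ satisfies statement 1, with the same $K$. In particular $h$ is not affine. Iterating (E) gives $H(x)=o(|x|)$ for each translate, so $h$ is differentiable everywhere.

Let $M_b(r)$ and $m_b(r)$ be the maximum and minimum of $H_b$ on $\{|z|=r\}$. Put
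$$\omega_b(r)=\sup_{|z|\le r}|\nabla h(b+z)-\nabla h(b)| .$$
Convexity and (E) give, whenever $|b'-b|=r$,
$$\omega_b\Big(\frac r{2K}\Big)\le\frac{2K}{r}\,M_b\Big(\frac rK\Big)\le\frac{m_b(r)}r\le|\nabla h(b')-\nabla h(b)|.\tag{18}$$
Interchanging $b$ and $b'$ shows that $\omega_{b'}(\frac r{2K})\le\omega_b(r)$ for every $b'\in\partial B_r(b)$. Hence
$$\omega_b\big((1+\tfrac1{2K})r\big)\le2\,\omega_b(r).$$
Iterating this inequality and using (18) again, we obtain
$$M_b(r)\le r\,\omega_b(r)\le C_K\,r\,\omega_b\big(\tfrac r{2K}\big)\le C_K\,m_b(r).$$
This is (a).

### (a) ⇒ (b)

First, $H_b(z)>0$ for $z\ne0$. Otherwise (a) and convexity make $h$ affine on $\overline B_r(b)$, where $r=|z|$. Applying the same argument at the boundary points of this ball makes $h$ affine on $\overline B_{2r}(b)$. By iteration $h$ is affine on $\mathbb R^n$, which is excluded.

Let $\theta=1/(4Q)$, $V\ne0$ and $|\zeta|\le\theta|V|$. By convexity and (a),
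$$H_b(\pm\zeta)\le2\theta Q\,H_b(\pm V/2)=\tfrac12H_b(\pm V/2).$$
Adding these two inequalities gives, for every $b$,
$$h(b+\zeta)+h(b-\zeta)<h(b+V/2)+h(b-V/2).\tag{19}$$

Next we prove an angle bound, which is a form of the Monge–Mather shortening principle [V, Chapter 8]. Let $T$ be $h$-monotone, and suppose $z=x'-x$ and $z'=Tx-Tx'$ are both nonzero. We claim that
$$|\hat z-\widehat{z'}|>2\theta.\tag{20}$$

Put $w=u(x')$, $V=z+z'$, and
$$\Phi(y)=h(w+y)+h(w+V-y)-h(w)-h(w+V).$$
Then $\Phi$ is convex and $\Phi(0)=0$. Since $u(x)=w+V$, inequality (1) says $\Phi(z)=\Phi(z')\ge0$.

Suppose (20) fails. By symmetry we may assume $|z|\le|z'|$. Since $z\cdot z'>0$, we have $|z'|\le|V|$. The point $y=\frac12(|z|+|z'|)\hat z$ satisfies
$$|y-V/2|=\tfrac12|z'|\,|\hat z-\widehat{z'}|\le\theta|V|,$$
so $\Phi(y)<0$ by (19). But $z$ lies on the segment $(0,y]$, so $\Phi(z)<0$ by convexity. This contradiction proves (20).

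Now let $x\in B_{\beta R}$ with $v=Tx-Sx\ne0$. Put $\varepsilon=\theta/4$ and $r=\min\{d,\varepsilon|v|/\ell\}$, with $r=d$ if $\ell=0$. Every $z\in B_{\varepsilon r}(r\hat v/2)$ satisfies $0<|z|<r$ and $|\hat z-\hat v|\le\theta$.

Let $x'=x+z$ for such a $z$, and suppose $|Tx'-Sx'|\le\varepsilon|v|$. Then $z'=Tx-Tx'$ satisfies
$$|z'-v|\le\ell r+\varepsilon|v|\le2\varepsilon|v|.$$
Hence $|\widehat{z'}-\hat v|\le\theta$, which contradicts (20).

So $|T-S|>\varepsilon|v|$ almost everywhere on a ball of radius $\varepsilon r$ contained in $B_R$. Therefore $\omega_n\varepsilon^{n+q}|v|^qr^n\le\mathcal E$. Considering the two possible values of $r$ gives (b). ∎
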